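\documentclass{article}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\lk}{\operatorname{lk}}

\title{Fundamental groups and cup products\\ of tight triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A simplicial complex is tight if the homology of each induced subcomplex injects
into the homology of the whole complex. Strong restrictions on the topology of
tightly triangulated manifolds are known in dimensions two and three, but the
arguments behind them do not reach higher dimensions.

In this article, we prove that the fundamental group of a tight complex of any
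dimension is a free product of a free group and of groups of closed surfaces. We
also prove that all triple cup products of classes of degree $k$ vanish in a
tight complex whose reduced homology below degree $2k$ is concentrated in degree
$k$. Consequently, no closed aspherical manifold of dimension at least three has
a tight triangulation, and a real, complex or quaternionic projective space has
one only if it is a line or a plane. Both results come from a structure theorem:
the cup products in question are carried by independent blow-ups of
$(k+1)$-neighbourly homology $2k$-manifolds.
\end{abstract}

\bigskip
\noindent
{\bf MSC 2020}: 57Q15, 05E45, 52B70

\section{Introduction}

A half space meets a convex body in a contractible set, or not at all. For a
space with non-trivial topology this is too much to ask. One can still ask that
cutting with a half space never creates homology which is absent from the space
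itself, and embeddings with this property are called {\em tight}. If a simplicial
complex is placed in the simplex spanned by its vertices, then the pieces cut off
by half spaces are, up to homotopy, its induced subcomplexes. In this way
tightness becomes a property of abstract triangulations.

\medskip
The subject began with the study of total absolute curvature by Alexandrov
\cite{Alexandrov}, Chern and Lashof \cite{CL}, and Kuiper \cite{Kuiper}. Banchoff
\cite{Banchoff} carried it over to polyhedra, and K\"uhnel \cite{Kuehnel} built
the combinatorial theory, in which tightness is closely tied to triangulations
with few vertices.

A basic question of this theory is which manifolds have a tight triangulation.
Examples include many surfaces, certain sphere bundles and their connected sums
\cite{Kuehnel,DS}, the complex and quaternionic projective planes
\cite{KB,BK,Gorodkov}, and the further manifolds in the census of K\"uhnel and
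Lutz \cite{KL}. In dimension three, Bagchi, Datta and Spreer \cite{BDS1,BDS2}
proved that only $S^3$ and connected sums of $S^2$-bundles over the circle can
occur. Their proof rests on a description of the vertex links which uses
planarity. So does the polynomial time test for tightness of $3$-manifolds by
Bagchi, Burton, Datta, Singh and Spreer \cite{BBDSS}, who point out that no
comparable description is available from dimension four on. In those dimensions
we know of no earlier theorem on the structure of the fundamental group.

\medskip
In Section~\ref{sec:group} we prove such a theorem. It holds in every dimension,
and for all simplicial complexes.

\begin{theorem}
\label{thm:group}
Let $K$ be an $\F$-tight simplicial complex. Then $\pi_1(K)$ is the free product
of a free group and of the groups $\pi_1(\Sigma_1),\dots,\pi_1(\Sigma_r)$,
$r\geq0$, where the $\Sigma_i$ are closed $\F$-orientable surfaces occurring as
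induced subcomplexes of $K$.
\end{theorem}

In Section~\ref{sec:cup} we obtain a second obstruction, which also applies to
simply connected spaces. For $k=1$ its hypothesis on the homology is automatic.

\begin{theorem}
\label{thm:cup}
Let $k\geq1$, and let $K$ be an $\F$-tight simplicial complex with
$\tilde H_j(K;\F)=0$ for all $j<2k$, $j\neq k$. Then the cup product of any three
classes in $H^k(K;\F)$ is zero.
\end{theorem}

Together, they answer the existence question for several classical families.

\begin{corollary}
\label{cor:none}
The following manifolds have no tight triangulation, over any field:
\begin{enumerate}[(i)]
\item closed aspherical manifolds of dimension $d\geq3$, such as tori and
hyperbolic manifolds;
\item manifolds whose fundamental group has a finite subgroup of order greater
than two;
\item $\mathbb{R}P^m$, $\mathbb{C}P^m$ and $\mathbb{H}P^m$ for $m\geq3$;
\item products of three or more spheres of the same positive dimension;
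\item smooth projective toric varieties, and varieties of complete flags in
$\mathbb{C}^n$, of complex dimension at least three.
\end{enumerate}
\end{corollary}

The three projective planes have tight triangulations with $6$, $9$ and $15$
vertices, so (iii) is sharp. Moreover, all manifolds in (iii) and (iv) have tight
{\em smooth} embeddings, namely the Veronese embeddings \cite{Tai} and the
products of round spheres. The obstructions are thus particular to
triangulations.

\medskip
Both theorems follow from the structure theorem in Section~\ref{sec:structure}.
Under the hypothesis of Theorem~\ref{thm:cup}, every non-zero product of two
classes of degree $k$ is detected on an induced $(k+1)$-neighbourly homology
$2k$-manifold. Such a manifold can be varied only by exchanging its vertices for
``twins'', and manifolds which are not related by such exchanges are
homologically independent.

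\medskip
Our starting point is the observation of Bagchi, Datta and Spreer
\cite[Theorem 3.5]{BDS1} that a vertex of a tight complex and an induced cycle in
its link span a neighbourly surface. Lemma~\ref{lem:core} is a counterpart of
this in every degree. Gaps in the homology of tight manifolds were exploited by
Murai \cite{Murai}, who used graded Betti numbers to treat $S^i\times S^j$ for
$j>2i$. Playing cup products against partitions of the vertex set is an idea of
Arnoux and Marin \cite{AM}. Finally, the case $k=1$, $\beta_1=1$ of the structure
theorem is close to a theorem of Frankl and F\"uredi \cite{FF} on $3$-graphs with
zero or two edges on any four vertices, in which the blow-ups of the $6$-vertex
projective plane appear.

\section{Preliminaries}

\subsection{Simplicial complexes and manifolds}

All complexes are finite, and (co)homology is taken over a fixed field $\F$. We
write $C[W]$ for the subcomplex of $C$ induced by a set $W$ of vertices. We use
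$+$ and $-$ for adding and removing vertices, and juxtaposition for the
concatenation of ordered sets. A complex is {\em $j$-neighbourly} if any $j$ of
its vertices span a face.

A (closed) {\em homology $d$-manifold} is a connected complex $\Sigma$ in which
the link of each non-empty face $\sigma$ has the homology of $S^{d-|\sigma|}$. It
is {\em orientable} if $H_d(\Sigma)\neq0$, and then we fix a fundamental class
$[\Sigma]$. Let $d=2k$, and let $A$ and $B$ partition the vertices of an
orientable $\Sigma$. By Poincar\'e--Lefschetz duality, the intersection form on
$H_k(\Sigma)$ is non-degenerate, and the images of $H_k(\Sigma[A])$ and
$H_k(\Sigma[B])$ are orthogonal complements of each other.

\begin{lemma}
\label{lem:partition}
Let $A$ and $B$ partition the vertices of a complex $C$. If $\alpha\in H^*(C)$
vanishes on $C[A]$ and $\beta\in H^*(C)$ vanishes on $C[B]$, then
$\alpha\smile\beta=0$.
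\end{lemma}

\begin{proof}
Represent the classes by cocycles which vanish on these subcomplexes, and order
the vertices with $A$ before $B$. In the formula for the cup product, either the
front face lies in $A$ or the back face lies in $B$.
\end{proof}

\subsection{Tightness}

\begin{definition}[Tightness \cite{Kuehnel}]
A complex $K$ with vertex set $V$ is {\em $\F$-tight} if it is connected and
$H_j(K[W])\to H_j(K)$ is injective for all $j$ and all $W\subseteq V$.
\end{definition}

For the rest of the article we fix $k\geq1$ and assume that
\begin{equation}
\label{eq:gap}
K \text{ is $\F$-tight, and } \tilde H_j(K)=0 \text{ for all } j<2k,\ j\neq k.
\end{equation}
Every non-empty induced subcomplex of $K$ satisfies \eqref{eq:gap} as well. We put
$H=H_k(K)$, regard
\[
H(W)=H_k(K[W])
\]
as a subspace of $H$, and identify $H^k(K)$ with the dual space $H^*$.

\subsection{Circuits}

A minimal non-face with $s$ vertices induces an $(s-2)$-sphere. By
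\eqref{eq:gap}, either $s=k+2$ or $s\geq2k+2$. In particular, every set of at
most $k+1$ vertices is a face.

\begin{definition}
A {\em circuit} is a non-face with $k+2$ vertices. A set of vertices is
{\em flat} if it contains no circuit. The simplicial complex of all flat sets is
denoted by $X$.
\end{definition}

The complex $X$ contains $K$ and has the same $2k$-skeleton. Hence $X[W]$ and
$K[W]$ have the same homology and cohomology in all degrees below $2k$.

For an ordered set $\sigma$ of $k+2$ vertices, let $[\sigma]\in H$ be the class of
$\partial\sigma$. It is non-zero exactly if $\sigma$ is a circuit. The space
$H(W)$ is spanned by the classes of the circuits in $W$, and the circuits through
any one vertex of $W$ suffice. Thus $W$ is flat if and only if $H(W)=0$.

\begin{lemma}
\label{lem:circuits}
\begin{enumerate}[(i)]
\item Let $Z=(z_0,\dots,z_{k+2})$. Then $\sum_i(-1)^i[Z-z_i]=0$, and up to a
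scalar this is the only linear relation between the classes of the circuits in
$Z$. In particular, $Z$ does not contain exactly one circuit.
\item Any two circuits in a set $W$ are joined by a sequence of circuits in $W$
in which consecutive members differ in one vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $H(Z)$ is the space of $(k+1)$-chains of the full simplex on $Z$, modulo
$\partial Z$ and the faces of $K$. This gives (i).

Let $W$ be a minimal counterexample to (ii), and sort its circuits into classes
according to whether they can be joined. Put $s=|W|-k-2$, so $s\geq2$. By
minimality, two circuits from different classes have union $W$, and thus have
disjoint complements in $W$. These complements are the facets of the Alexander
dual $\Gamma$ of $X[W]$, so $\Gamma$ is disconnected. By (i), each class has at
least two members, whose complements cover at least $s+1$ vertices. Therefore
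$2(s+1)\leq|W|$, that is, $s\leq k$. Now Alexander duality gives
$\tilde H_{|W|-3}(X[W])\cong\tilde H^0(\Gamma)\neq0$ with $k<|W|-3<2k$, contrary
to \eqref{eq:gap}.
\end{proof}

\section{Induced manifolds in tight complexes}
\label{sec:cores}

We first show that the homology of $X$ in degree $2k$ is generated by induced
manifolds. The main tool is the following factorisation of cohomology classes.

\begin{lemma}
\label{lem:factor}
Let $\tau\subseteq W$ be a circuit, and let $\omega\in H^{2k}(X[W])$ vanish on
$X[W-x]$ for every $x\in\tau$. Then there is a class $\beta\in H^k(X[W])$,
vanishing on $H(W-\tau)$, such that
\[
\alpha\smile\beta=\alpha([\tau])\,\omega\qquad\text{for all }\alpha\in H^k(X[W]).
\]
\end{lemma}

\begin{proof}
Put $W'=W-\tau$. If $W'$ is empty then $\omega=0$, so assume it is not. For a
subcomplex $P$ of $\partial\tau$, let $X_P$ consist of the faces of $X[W]$ whose
intersection with $\tau$ lies in $P$, and put
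\[
D^*(P)=C^*(X_P,X[W']),\qquad h^q(P)=H^q(D^*(P)),\qquad E=h^k(\partial\tau).
\]
If $P$ is a non-empty simplex $\sigma$, then $X_P=X[W'\cup\sigma]$. By tightness,
for $q\leq2k$ the group $h^q(\sigma)$ is the kernel of
$H^q(X[W'\cup\sigma])\to H^q(X[W'])$. Hence $h^q(\sigma)=0$ for $q<2k$, $q\neq k$.
Also $E\to h^k(\sigma)$ is onto, because functionals extend from
$H(W'\cup\sigma)$ to $H(W)$.

Order the vertices with $\tau$ first, and represent the elements of $E$ linearly
by cocycles vanishing on $X[W']$. In a cup product $f\smile\beta$ with
$\beta\in E$, a front face contributes only if its last vertex lies in $\tau$,
and then the whole front face lies in $\tau$. So $f\smile\beta$ depends only on
the restriction of $f$ to $\partial\tau$, and we obtain cochain maps
\[
C^{*-k}(P)\otimes E\longrightarrow D^*(P),\qquad f\otimes\beta\mapsto f\smile\beta,
\]
which are natural in $P$. Let $G^*(P)$ be the mapping cone. For a non-empty
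simplex $\sigma$, the source has cohomology $E$ in degree $k$ and nothing else.
It follows that $H^q(G^*(\sigma))=0$ for $k\leq q\leq2k-1$.

Cover $\partial\tau$ by its $k+2$ facets, and consider the Mayer--Vietoris
spectral sequence converging to $H^*(G^*(\partial\tau))$. Its term $E_1^{p,q}$ is
the sum of the groups $H^q(G^*(\sigma))$ over the intersections $\sigma$ of $p+1$
facets. This vanishes for $p>k$, as these intersections are empty. Hence in total
degree $2k$ only $p=0$ contributes, and the map
\[
H^{2k}(G^*(\partial\tau))\longrightarrow\bigoplus_{x\in\tau}H^{2k}(G^*(\tau-x))
\]
is injective.

Since $\omega$ vanishes on $X[W']$, it lifts to a class
$\tilde\omega\in h^{2k}(\partial\tau)$. This class vanishes in each
$h^{2k}(\tau-x)$, because that group embeds in $H^{2k}(X[W-x])$. So
$\tilde\omega$ maps to zero in $H^{2k}(G^*(\partial\tau))$, and therefore comes
from $H^k(\partial\tau)\otimes E$. Thus $\omega=f\smile\beta$, where $\beta\in E$
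and $f(\partial\tau)=1$. Finally, any $\alpha$ restricts to the class
$\alpha([\tau])f$ on $\partial\tau$.
\end{proof}

\begin{definition}
A set $U\subseteq V$ is a {\em core} if some non-zero class in $H^{2k}(X[U])$
vanishes on all proper induced subcomplexes of $X[U]$. We then write
$\Sigma_U=X[U]$.
\end{definition}

\begin{lemma}
\label{lem:core}
If $U$ is a core, then $\Sigma_U$ equals $K[U]$ and is a $(k+1)$-neighbourly
orientable homology $2k$-manifold with $H(U)\neq0$. No proper subset of $U$ is a
core. For every $W$, the fundamental classes of the cores in $W$ span
$H_{2k}(X[W])$.
\end{lemma}

\begin{proof}
Let $\omega$ be a class as in the definition. Then $X[U]$ is not a simplex, so
$H(U)\neq0$. Choose circuits $\tau_1,\dots,\tau_m$ whose classes form a basis of
$H(U)$, and let $\beta_1,\dots,\beta_m$ be given by Lemma~\ref{lem:factor}. The
equations $\alpha\smile\beta_i=\alpha([\tau_i])\omega$ show that the $\beta_i$ are
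linearly independent, and hence form a basis of $H^k(X[U])$. So the cup product on
$H^k(X[U])$ is a non-degenerate form with values in $\F\omega$.

In particular, every core carries a non-zero product. On a proper subset of $U$
all products vanish, since classes of degree $k$ extend to $U$. Thus no proper
subset is a core. A minimal set with non-zero $H^{2k}$ is a core, so
$H^{2k}(X[W])=0$ for all $W\subsetneq U$. Every non-zero class of $H^{2k}(X[U])$
can now play the role of $\omega$, and hence this space has dimension one.

Let $\sigma\subseteq U$ be flat and non-empty. If $\alpha\in H^k(X[U])$ vanishes
on $H(U-\sigma)$, then $\alpha\smile\beta=0$ for all $\beta$ by
Lemma~\ref{lem:partition}, and so $\alpha=0$. Therefore $H(U-\sigma)=H(U)$. For
$\emptyset\neq S\subseteq\sigma$, the subcomplex $A=X[U-S]$ thus satisfies
\[
H_j(X[U],A)=0\ \text{ for }j<2k,\qquad H_{2k}(X[U])\xrightarrow{\ \cong\ }H_{2k}(X[U],A).
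\]
These subcomplexes are closed under intersection. By induction and the relative
Mayer--Vietoris sequence, the same holds for any union of them. For
$A=\bigcup_{x\in\sigma}X[U-x]$ we have
$H_j(X[U],A)=\tilde H_{j-|\sigma|}(\lk\sigma)$. So the reduced homology of
$\lk\sigma$ is $\F$ in degree $2k-|\sigma|$, and zero below. This forces
$|\sigma|\leq2k+1$. Hence $X[U]=K[U]$ has dimension $2k$ and is a homology
manifold.

Finally, if $W$ is not a core, then $H_{2k}(X[W])$ is spanned by classes from
proper subsets of $W$. The last assertion follows by induction.
\end{proof}

For a core $U$ and $A\subseteq U$, duality now reads
\begin{equation}
\label{eq:dual}
H(A)^{\perp}=H(U-A)\quad\text{in }H(U).
\end{equation}
We record three consequences for constant use.
\begin{itemize}
\item If $\sigma$ is flat, then $H(U-\sigma)=H(U)$. So $U$ is not a union of two
flat sets.
\item Flat subsets of $U$ have at most $2k+1$ vertices. The complement of a facet
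contains a circuit, so $|U|\geq3k+3$.
\item For $\alpha\in H^*$, the class $\alpha\frown[\Sigma_U]\in H(U)$ is zero
exactly if $\alpha$ vanishes on $H(U)$. If $\alpha$ vanishes on $H(U-A)$, then
this class lies in $H(A)$.
\end{itemize}

\begin{lemma}
\label{lem:triple}
Let $p,p',p''$ be distinct vertices of a core $U$. Then some circuit in $U$
contains $p$ and $p'$ but not $p''$.
\end{lemma}

\begin{proof}
Suppose that $p,p'\in W$ and that no circuit in $W$ contains both. We claim that
$\sigma+p'$ is flat whenever $\sigma\subseteq W$ is flat and contains $p$. Indeed,
a circuit $\tau\subseteq\sigma+p'$ would contain $p'$ but not $p$. By
Lemma~\ref{lem:circuits}(i), $\tau+p$ would contain a second circuit, and this
could only be $\tau-p'+p\subseteq\sigma$.

The link of $p$ in $\Sigma_U$ is not a cone, so by the claim some circuit in $U$
contains $p$ and $p'$. Assume that all such circuits contain $p''$, so that the
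claim applies to $W=U-p''$. If a circuit $\tau\subseteq U$ contained $p$ and $p''$
but not $p'$, then the link of $\tau-p''$ in $\Sigma_U$ would lie in $W$ and be a
cone with apex $p'$. This is impossible, and the same holds with $p$ and $p'$
exchanged. So no circuit in $U$ contains exactly two of the three vertices. But
one circuit contains all three, and another one avoids $p$. This contradicts
Lemma~\ref{lem:circuits}(ii).
\end{proof}

\begin{definition}
Let $U$ be a core. A vertex $y\notin U$ is a {\em twin} of $p\in U$ if $U-p+y$ is
a core.
\end{definition}

\begin{lemma}
\label{lem:twin}
Let $y$ be a twin of $p\in U$. Then $[\sigma y]=[\sigma p]$ for all
$(k+1)$-subsets $\sigma$ of $U-p$, no circuit in $U+y$ contains both $p$ and $y$,
and $y$ is not a twin of any other vertex of $U$.
\end{lemma}

\begin{proof}
Put $U'=U-p+y$. The link of $p$ in $\Sigma_U$ and the link of $y$ in $\Sigma_{U'}$
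are both generated by the $(2k-1)$-faces lying in exactly one $2k$-face of
$X[U-p]$. So $y\mapsto p$ defines an isomorphism $\Sigma_{U'}\to\Sigma_U$ fixing
$U-p$. It induces the identity on $H(U')=H(U-p)=H(U)$, which proves the first
assertion.

If $\sigma p$ and $\sigma y$ are circuits, then the relation
$[\sigma y]=[\sigma p]$ and Lemma~\ref{lem:circuits}(i) show that $\sigma py$
contains no further circuit. Hence no sequence as in
Lemma~\ref{lem:circuits}(ii) leads from a circuit in $U$ to a circuit in $U+y$
through $p$ and $y$, and so there is no such circuit. Finally, for $p'\neq p$, a
circuit in $U$ through $p$ and $p'$ yields a circuit in $U+y$ through $y$ and
$p'$. Thus $y$ is not a twin of $p'$.
\end{proof}

\section{A structure theorem in arbitrary dimension}
\label{sec:structure}

The {\em block} $B$ of a core $U$ consists of $U$ and all twins of its vertices.
Let $\pi\colon B\to U$ fix $U$ and send each twin of $p$ to $p$. The fibres of
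$\pi$ are the {\em twin classes}, and a {\em transversal} is a set consisting of
one vertex from each twin class.

\begin{theorem}
\label{thm:structure}
Let $K$ satisfy \eqref{eq:gap}, and let $U$ be a core with block $B$.
\begin{enumerate}[(a)]
\item Every transversal is a core, with the same twin classes as $U$. The
circuits in $B$ are the sets $\sigma$ which $\pi$ maps bijectively onto circuits,
and for these $[\sigma]=[\pi\sigma]$.
\item For every circuit $\tau\subseteq U$, some $\alpha\in H^*$ vanishes on
$H(V-\pi^{-1}\tau)$ but not on $H(U)$.
\end{enumerate}
\end{theorem}

Part (a) says that $X[B]$ is a blow-up of $\Sigma_U$, in which a set is a face
exactly if its image under $\pi$ is a face. For $W\subseteq B$, the map
$X[W]\to\Sigma_U[\pi W]$ is then a homotopy equivalence, and $H(W)=H(\pi W)$.
Hence the cores contained in $B$ are precisely the transversals, and their
fundamental classes in $H_{2k}(X)$ are proportional. In particular, a core lies
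in just one block.

We say that two distinct blocks {\em overlap} if they have a circuit in common.
We first draw some consequences of the theorem, since they enter its inductive
proof.

\subsection{Independence of the blocks}

\begin{lemma}
\label{lem:indep}
Suppose that Theorem~\ref{thm:structure} holds for $K$. Let $B_1,\dots,B_r$ be the
blocks, and choose a core $U_i$ in each $B_i$.
\begin{enumerate}[(i)]
\item No two blocks overlap.
\item If $a_i\in H(U_i)$ and $a_1+\dots+a_r\in H(W)$, then $a_i\in H(W\cap B_i)$
for all $i$.
\item The classes $[\Sigma_{U_i}]$ form a basis of $H_{2k}(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with the case of a single core $U$ with block $B$, and show that
\begin{equation}
\label{eq:support}
H(W)\cap H(U)=H(W\cap B).
\end{equation}
Only the inclusion from left to right needs proof. Put $P=\pi(W\cap B)$, and let
$a\in H(W)\cap H(U)$. For a circuit $\tau\subseteq U-P$, take $\alpha$ as in (b).
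Then $\alpha(a)=0$, because $W$ avoids $\pi^{-1}\tau$. The kernel of $\alpha$ in
$H(U)$ is the hyperplane $H(U-\tau)=[\tau]^\perp$. As $\tau$ was arbitrary,
$a\in H(U-P)^\perp=H(P)=H(W\cap B)$.

(i) If another block overlaps $B$, it has a transversal $U'$ for which $U'\cap B$
is not flat. Put $P=\pi(U'\cap B)$ and $A=U-P$. Then $A\neq\emptyset$, since $U'$
contains no transversal of $B$. For flat $\sigma\subseteq U$ the set
$\pi^{-1}\sigma$ is flat, so by \eqref{eq:support}
\[
H(P)\subseteq H(U'-\pi^{-1}\sigma)\cap H(U)=H(P-\sigma).
\]
By \eqref{eq:dual}, this means that $H(A\cup\sigma)=H(A)$. Hence $H(A)$ contains
the class of every circuit of $U$ meeting $A$. These classes span $H(U)$, so
$H(P)=0$, a contradiction.

(ii) and (iii) Take $\alpha$ as in (b) for a circuit $\tau\subseteq U_i$. For
$j\neq i$ the set $U_j\cap\pi^{-1}\tau$ is flat by (i), so $\alpha$ vanishes on
$H(U_j)$. Thus $\alpha(a_i)=\alpha(a_1+\dots+a_r)$, and the proof of
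\eqref{eq:support} gives (ii). Moreover, $\alpha\frown[\Sigma_{U_j}]$ is non-zero
exactly for $j=i$. So the fundamental classes are independent, and they span by
Lemma~\ref{lem:core}.
\end{proof}

We now prove Theorem~\ref{thm:structure} by induction on $|V|$. For the rest of
this section, we assume that the theorem, and with it Lemma~\ref{lem:indep}, holds
for all proper induced subcomplexes of $K$. Note that the twins of a core in
$K[W]$ are simply its twins in $K$ which lie in $W$.

\subsection{Exchanging twins}

We begin with (a). Let $y$ be a twin of $p\in U$, and put $U'=U-p+y$. Then $p$ and
all its other twins are twins of $y$ with respect to $U'$. Let $y'$ be a twin of
$p'\neq p$ with respect to $U$. We claim that it is a twin of $p'$ with respect to
$U'$ as well.

Take any circuit $\tau\subseteq U$ through $p$ and $p'$, and put $\tau'=\tau-p+y$.
Removing the flat set $\tau-p'$ from the core $U-p'+y'$ shows that
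\[
H(U')=H(U)=H(U-\tau+y')=H(U'-\tau'+y').
\]
By (b) for the proper subcomplex $K[U'+y']$, the vertex $y'$ is a twin, with
respect to $U'$, of a vertex of $\tau'$. This vertex does not depend on $\tau$, so
by Lemma~\ref{lem:triple} it is $y$ or $p'$. It is not $y$, since $y'$ is not a
twin of $p$ with respect to $U$. This proves the claim.

By symmetry, $U$ and $U'$ have the same twin classes. Repeating such exchanges, we
see that every transversal is a core with these twin classes. By
Lemma~\ref{lem:twin}, also $[\sigma]=[\pi\sigma]$ whenever $\pi$ is injective on
$\sigma$. Now suppose that $\pi$ is injective on a circuit $\sigma\subseteq B$,
and that the circuit $\sigma'\subseteq B$ differs from $\sigma$ in one vertex.
Then $\sigma'$ lies in a transversal plus one vertex, so $\pi$ is injective on
$\sigma'$ by Lemma~\ref{lem:twin}. By Lemma~\ref{lem:circuits}(ii), $\pi$ is
injective on all circuits in $B$. This proves (a) for $K$.

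\subsection{Overlapping blocks}

We do not know yet that the blocks of $K$ never overlap. The next two lemmas show
that there is one block which takes part in all overlaps.

\begin{lemma}
\label{lem:overlap}
Let $B$ be a block and $D=V-B$. Let $U'\not\subseteq B$ be a core such that
$I=U'\cap B$ is not flat. Then $D\subseteq U'$, and $H(D)$ contains the class of
every circuit of $U'$ with at least two vertices in $D$. In particular, $D$ is a
single vertex or is not flat.
\end{lemma}

\begin{proof}
Choose a transversal $U$ of $B$ containing a circuit of $I$, and let
$\pi\colon B\to U$ be its projection. By Lemma~\ref{lem:indep}(i), $U\cup U'$
cannot be a proper subset of $V$. Hence $D=U'-I$.

Let $\sigma\subseteq U'$ have at most $k$ vertices. Choose $b\in U'-U$, taking
$b\in B$ if possible, and put
\[
\varphi=\{b\}\cup\bigl(I\cap\pi^{-1}\pi(\sigma\cap I)\bigr).
\]
This set is flat. Indeed, if $b\in B$ then $|\pi\varphi|\leq k+1$, and otherwise
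$I\subseteq U$ and $|\varphi|\leq k+1$. Applying \eqref{eq:support} in $K[V-b]$,
we obtain
\[
H(I)\subseteq H(U'-\varphi)\cap H(U)=H(I-\varphi)\subseteq H(I-\sigma).
\]
Duality in $U'$ gives $H(D\cup\sigma)=H(D)$, as required. The last assertion
follows because any two vertices of $U'$ lie in a circuit of $U'$.
\end{proof}

\begin{lemma}
\label{lem:oneblock}
Two overlapping blocks can be numbered $B_1$, $B_2$ in such a way that $V-B_1$ is
not flat, and that every pair of overlapping blocks includes $B_2$.
\end{lemma}

\begin{proof}
For any block $B_i$, write $D_i=V-B_i$ and let $U_i$ be a transversal.

We first show that $D_1$ and $D_2$ are not both single vertices. Suppose that
$D_1=\{b\}$ and $D_2=\{a\}$. No transversal of $B_1$ lies in $B_2$, so $\{a\}$ is
a twin class of $B_1$. Likewise, $\{b\}$ is a twin class of $B_2$. By
Lemma~\ref{lem:triple}, any two vertices of $U_1-a$ lie in a circuit inside
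$U_1-a\subseteq B_2$, and thus in different twin classes of $B_2$. So
$|U_1|\leq|U_2|$, and equality holds by symmetry. Then $U_1-a+b$ is a transversal
of $B_2$. This makes $b$ a twin of $a$, contrary to $b\notin B_1$.

Next we show that there are no three pairwise overlapping blocks $B_1,B_2,B_3$. By
the previous paragraph and Lemma~\ref{lem:overlap}, we may assume that $D_1$ and
$D_2$ are not flat. They are disjoint, since $D_1\subseteq B_2$. Choose $U_3$ so
that it shares a circuit with $B_1$. Then $U_3$ contains $D_1$, hence shares a
circuit with $B_2$, and hence contains $D_2$. By Lemma~\ref{lem:circuits}(ii),
applied to $D_1\cup D_2$, there is a circuit $\tau$ with $k+1$ vertices in $D_1$
and one in $D_2$. Lemma~\ref{lem:overlap} gives $[\tau]\in H(D_1)\subseteq H(U_2)$.
But $B_2\cup\tau$ is a proper subset of $V$, and there \eqref{eq:support} gives
$[\tau]\in H(\tau\cap B_2)=0$, a contradiction.

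Now number the two given blocks so that $D_1$ is not flat. Any block overlapping
$B_1$ contains $D_1$, so by the previous paragraph it equals $B_2$. Any two
overlapping blocks cover $V$. As $U_1$ is not a union of two flat sets, one of the
two either overlaps $B_1$ or equals $B_1$. In both cases $B_2$ is one of the two.
\end{proof}

\subsection{A relation between the cores}

Suppose that (b) fails for a core $U_*$ and a circuit $\tau_*$. Then no vertex of
$\tau_*$ has a twin, since (b) would still fail after deleting that twin. So
$H(U_*)\subseteq H(V-\tau_*)$.

Let $\omega\in H^{2k}(X)$ vanish on $X[V-x]$ for all $x\in\tau_*$. By
Lemma~\ref{lem:factor}, $\omega=\alpha\smile\beta$ for some $\beta$ vanishing on
$H(U_*)$, and hence $\omega$ vanishes on $[\Sigma_{U_*}]$. It follows that
$[\Sigma_{U_*}]$ is a sum of classes from the complexes $X[V-x]$, $x\in\tau_*$.
The cores in these complexes lie in other blocks than $U_*$. By
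Lemma~\ref{lem:core}, we obtain a relation
\begin{equation}
\label{eq:relation}
\sum_{U\in\R}\lambda_U[\Sigma_U]=0\quad\text{in }H_{2k}(X),
\end{equation}
where $\R$ is a non-empty set of cores from distinct blocks, and all $\lambda_U$
are non-zero. Each $[\Sigma_U]$ has a non-zero cap product, so $|\R|\geq2$.

\begin{lemma}
\label{lem:choice}
There are distinct cores $U,U_0\in\R$ such that $|V-U|\geq k+2$, the cores in
$\R-\{U_0\}$ have no twins, and no two of them share a circuit.
\end{lemma}

\begin{proof}
If the blocks of two members of $\R$ overlap, number them as in
Lemma~\ref{lem:oneblock}, and let $U\subseteq B_1$ and $U_0\subseteq B_2$ be these
members. Otherwise choose any two members; then $U_0-U$ is not flat. In both
cases $|V-U|\geq k+2$, and the blocks of the cores in $\R-\{U_0\}$ do not overlap.

Suppose that $U'\in\R-\{U_0\}$ has a vertex $p$ with a twin $y$, and let
$\pi\colon B'\to U'$ be its projection. There is a vertex of $U'$ outside
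$\pi(U_0\cap B')$. Choose a circuit $\tau\subseteq U'$ containing this vertex and
$p$. Then $U''\cap\pi^{-1}\tau$ is flat for every $U''\in\R-\{U'\}$. Since
$y\in\pi^{-1}\tau$, part (b) for $K[V-y]$ provides $\alpha\in H^*$ vanishing on
$H(V-\pi^{-1}\tau)$ but not on $H(U')$. The cap product of $\alpha$ with
\eqref{eq:relation} then has exactly one non-zero term, which is absurd.
\end{proof}

Fix such $U$ and $U_0$, and a vertex $z\in U-U_0$. The cores of $\R$ through $z$
have no twins, and no two of them share a circuit. Call a circuit {\em covered} if
it lies in a core of $\R$.

\begin{lemma}
\label{lem:covered}
If a set $Z$ of $k+3$ vertices contains a covered circuit through $z$, then all
circuits in $Z$ are covered.
\end{lemma}

\begin{proof}
Write $Z=\tau+y$, where $z\in\tau\subseteq U'\in\R$. We may assume that
$y\notin U'$. Part (b) for $K[V-y]$ gives $\alpha\in H^*$ vanishing on $H(V-Z)$
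but not on $H(U')$. For each $U''\in\R$ we have
$\alpha\frown[\Sigma_{U''}]\in H(Z\cap U'')$. The only core of $\R$ containing
$\tau$ is $U'$, so each $Z\cap U''$ is flat or is a single covered circuit. The
cap product of $\alpha$ with \eqref{eq:relation} is therefore a relation between
the covered circuits in $Z$, in which $\tau$ has a non-zero coefficient. By
Lemma~\ref{lem:circuits}(i), it involves every circuit in $Z$.
\end{proof}

\subsection{Counting the vertices outside a core}

Put $Y=V-U$. We complete the proof of Theorem~\ref{thm:structure} by showing that
$|Y|\leq k+1$, which contradicts Lemma~\ref{lem:choice}.

Fix a circuit $\tau\subseteq U$ through $z$, and put $R=U-\tau$, so that
$|R|\geq2k+1$. For each $y\in Y$, part (b) for $K[V-y]$ gives $\alpha_y\in H^*$
vanishing on $H(V-\tau-y)$ but not on $H(U)$. All $\alpha_y$ vanish on the
hyperplane $H(R)$ of $H(U)$, so we can scale them to have the same restriction
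$\alpha$ to $H(U)$. For distinct $y,v\in Y$, define cochains on the full simplex
on $R$ by
\begin{align*}
e(\rho)&=\alpha([z\rho]) && \text{for } |\rho|=k+1,\\
\gamma_{y,v}(\eta)&=
\begin{cases}
\alpha_y([zv\eta]) & \text{if $zv\eta$ is a covered circuit},\\
0 & \text{otherwise}
\end{cases}
&& \text{for } |\eta|=k.
\end{align*}
Since $H(R+z)=H(U)$, the cochain $e$ is not zero.

\medskip
{\bf Step 1}: $\delta\gamma_{y,v}=e$.
Let $\rho=(\rho_0,\dots,\rho_k)$. As $\alpha_y([v\rho])=0$,
Lemma~\ref{lem:circuits}(i) gives
\[
e(\rho)=\sum_j(-1)^j\alpha_y\bigl([zv(\rho-\rho_j)]\bigr).
\]
If $zv\rho$ contains a covered circuit through $z$, then the right hand side
equals $\delta\gamma_{y,v}(\rho)$ by Lemma~\ref{lem:covered}. If it does not, then
$z\rho$ is a face, and both $e(\rho)$ and $\delta\gamma_{y,v}(\rho)$ are zero.

\medskip
{\bf Step 2}: {\em $\gamma_{y,v}$ does not depend on $v$.}
Suppose that $\gamma_{y,v}(\eta)\neq0$, and let $U'\in\R$ contain $zv\eta$. Then
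$\alpha_y$ does not vanish on $H(U')$, so $U'\cap(\tau+y)$ is not flat. As $U'$
contains $z$ and differs from $U$, it does not contain $\tau$. Hence
\[
U'\cap(\tau+y)=\tau-x+y\quad\text{for some }x\in\tau-z.
\]
This set is a circuit through $z$, so $U'$ is determined by $x$ and $y$. The flat
set $U\cap U'$ has at most $2k+1$ vertices, and therefore
\begin{equation}
\label{eq:facet}
U\cap U'=(\tau-x)\cup\eta.
\end{equation}
Thus $\eta$, too, is determined by $x$ and $y$. For fixed $y$, all cochains
$\gamma_{y,v}$ are supported on one family of at most $k+1$ sets.

By Step 1, the difference of two of them is a cocycle. A cocycle which is non-zero
on $\eta$ is, for each $u\in R-\eta$, also non-zero on a subset of $\eta+u$
containing $u$. So its support has at least $|R|-k+1\geq k+2$ members. Hence the
difference is zero, and we may write $\gamma_y=\gamma_{y,v}$.

\medskip
{\bf Step 3}: {\em The cochains $\gamma_y$ have pairwise disjoint supports.}
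Let $\gamma_y(\eta)\neq0$. By Step 2, $zv\eta$ is a circuit for every $v\in Y-y$.
Take $U'$ and $x$ as in Step 2, and consider the link of the face $z\eta$ in
$\Sigma_{U'}$. By \eqref{eq:facet}, its vertices can only be $y$ and the $k$
elements of $\tau-x-z$. Being a homology $(k-1)$-sphere, it has at least $k+1$
vertices. So $y$ is the unique vertex of $Y$ for which $zy\eta$ is a face, and
$\eta$ determines $y$.

\medskip
Now choose $\rho$ with $e(\rho)\neq0$. By Step 1, each $\gamma_y$ is non-zero on
one of the $k+1$ facets of $\rho$. By Step 3, it follows that $|Y|\leq k+1$. This
contradiction proves (b), and with it Theorem~\ref{thm:structure}. \qed

\section{Cup products in tight complexes}
\label{sec:cup}

\begin{proof}[Proof of Theorem~\ref{thm:cup}]
The restriction $H^k(X)\to H^k(K)$ is an isomorphism, so it suffices to show that
$\omega\smile\alpha=0$ for all $\omega\in H^{2k}(X)$ and $\alpha\in H^k(X)$. By
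Lemma~\ref{lem:indep}(iii), we may assume that $\omega$ belongs to the basis dual
to the classes $[\Sigma_{U_i}]$. Then $\omega$ vanishes on all cores except those
in one block $B$.

Let $T$ be a twin class of $B$. Every core in $B$ meets $T$, so $\omega$ vanishes
on $X[V-T]$ by Lemma~\ref{lem:core}. The complex $X[T]$ is a simplex, so $\alpha$
vanishes on it. Lemma~\ref{lem:partition} gives $\omega\smile\alpha=0$.
\end{proof}

\section{Fundamental groups of tight complexes}
\label{sec:group}

In this section $k=1$, so that $K$ is an arbitrary $\F$-tight complex. We have
$\pi_1(K)=\pi_1(X)$, and each $\Sigma_U$ is a closed $\F$-orientable surface. Let
$B_1,\dots,B_r$ be the blocks. We first describe the vertex links.

\begin{lemma}
\label{lem:link}
Let $x\notin W$ and $L=\lk_X(x)[W]$. For each block $B_i$ containing $x$, put
$L_i=L[W\cap B_i]$. Then every induced cycle of length at least four in the graph
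of $L$ lies in some $L_i$. If $L^+$ is obtained from $L$ by attaching a separate
cone to each $L_i$, then all components of $L^+$ are simply connected.
\end{lemma}

\begin{proof}
We may assume that $W\neq\emptyset$. By Lemma~\ref{lem:circuits}(i), a set which
contains $x$ and is not flat contains a circuit through $x$. Hence $L$ is a flag
complex.

Let $C$ be the vertex set of an induced cycle of length at least four. By
tightness in degree one, the map $H_2(X[C+x])\to H_1(L[C])$ is onto. By
Lemma~\ref{lem:core}, the set $C+x$ thus contains a core through $x$. The link of
$x$ in this surface is a cycle in $L[C]$, so it is all of $L[C]$. This proves the
first assertion.

The fundamental group of each component of a flag complex is normally generated
by such induced cycles. So all loops in $L$ are null-homotopic in $L^+$. Consider
the graph whose nodes are the components of $L$ and the new cone points, with one
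edge for each component of each $L_i$. By van Kampen's theorem, the components of
$L^+$ have the same fundamental groups as the components of this graph. The first
homology of the graph is the kernel of $\bigoplus_i\tilde H_0(L_i)\to\tilde H_0(L)$.
By the Mayer--Vietoris sequence, this is the natural map
\[
\bigoplus_{i\,:\,x\in B_i}\frac{H\bigl((W+x)\cap B_i\bigr)}{H(W\cap B_i)}
\longrightarrow\frac{H(W+x)}{H(W)},
\]
which is injective by Lemma~\ref{lem:indep}(ii). So the graph is a forest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Call a map $A\to Z$ of finite CW complexes {\em free} if, after attaching some
$0$-cells and $1$-cells to $A$, it extends to a map which is bijective on
components and an isomorphism on all fundamental groups. Compositions of free maps
are free. By van Kampen's theorem, if $A\to Z$ is free and $A$ is a subcomplex of
$A'$, then $A'\to Z\cup_AA'$ is free. Also, coning off a subcomplex with simply
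connected components gives a free inclusion.

Put $A_W=\bigsqcup_iX[W\cap B_i]$. We show by induction on $|W|$ that
$A_W\to X[W]$ is free. This is trivial for $W=\emptyset$. Assume it for $W$, let
$x\notin W$, and use the notation of Lemma~\ref{lem:link}. The complex
$Z=X[W]\cup_{A_W}A_{W+x}$ is $X[W]$ with a separate cone attached to each $L_i$.
It contains $L^+$, and the map $A_{W+x}\to Z$ is free. By Lemma~\ref{lem:link},
the inclusion $Z\to Z\cup\operatorname{cone}(L^+)$ is free. Sending all cone
points to $x$ gives a map
\[
Z\cup\operatorname{cone}(L^+)\longrightarrow X[W+x].
\]
It is a homotopy equivalence, because both sides arise from $X[W]$ by attaching a
contractible complex along $L$. This completes the induction.

For $W=V$, we see that $\pi_1(X)$ is the free product of a free group and of the
groups $\pi_1(X[B_i])$. By Theorem~\ref{thm:structure}(a), $X[B_i]$ is homotopy
equivalent to the surface $\Sigma_{U_i}=K[U_i]$.
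\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:none}]
(i) The fundamental group of a closed aspherical manifold $M$ is torsion-free, so
no surface in Theorem~\ref{thm:group} would be a projective plane. Then $M$ would
be homotopy equivalent to a wedge of circles and aspherical surfaces. This is
impossible, since $H_d(M;\F_2)\neq0$.

(ii) A finite subgroup of a free product is conjugate into a factor. Free groups
and groups of closed surfaces have no finite subgroups of order greater than two.

(iii)--(v) If $\mathbb{R}P^m$, $m\geq3$, had an $\F$-tight triangulation, then by
Theorem~\ref{thm:group} the projective plane would be $\F$-orientable, so $\F$
would have characteristic two. The generator of $H^1$ then has a non-zero cube,
contrary to Theorem~\ref{thm:cup}. In each of the remaining cases, the cohomology
ring over any field is generated in a single degree $k$ and is non-zero in degree
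$3k$. So Theorem~\ref{thm:cup} applies again.
\end{proof}

\begin{remark}
A tight closed $3$-manifold is $\F$-orientable \cite{BDS1}. By Poincar\'e duality
and Theorem~\ref{thm:cup}, all products of two classes of degree one vanish on it,
so it has no cores. By Lemma~\ref{lem:link}, its vertex links are $2$-spheres with
chordal graphs, and hence stacked. This recovers the main step of \cite{BDS2}, and
explains why the icosahedra allowed for in \cite{BBDSS,BDS1} never appear.
\end{remark}

\begin{remark}
The surfaces in Theorem~\ref{thm:group} cannot be dispensed with. Take any
disjoint union of $2$-neighbourly $\F$-orientable surfaces, and add all edges
between different surfaces. The result is $\F$-tight, because each surface is
\cite{Kuehnel} and every $2$-chain splits over the surfaces. We do not know
whether a surface factor can occur in a closed manifold of dimension at least
four. Nor do we know whether Theorem~\ref{thm:cup} remains true if homology
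strictly between the degrees $k$ and $2k$ is allowed.
\end{remark}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Alexandrov}
A.~D. Alexandrov.
On a class of closed surfaces.
{\em Mat. Sbornik} 4 (1938), 69--77.

\bibitem{AM}
P.~Arnoux and A.~Marin.
The K\"uhnel triangulation of the complex projective plane from the view point of
complex crystallography, II.
{\em Mem. Fac. Sci. Kyushu Univ. Ser. A} 45 (1991), 167--244.

\bibitem{BBDSS}
B.~Bagchi, B.~A. Burton, B.~Datta, N.~Singh and J.~Spreer.
Efficient algorithms to decide tightness.
arXiv:1412.1547, 2014; revised version in {\em Proc. SoCG 2016}, LIPIcs 51,
12:1--12:15.

\bibitem{BDS1}
B.~Bagchi, B.~Datta and J.~Spreer.
Tight triangulations of closed 3-manifolds.
{\em European J. Combin.} 54 (2016), 103--120.

\bibitem{BDS2}
B.~Bagchi, B.~Datta and J.~Spreer.
A characterization of tightly triangulated 3-manifolds.
{\em European J. Combin.} 61 (2017), 133--137.

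\bibitem{Banchoff}
T.~F. Banchoff.
Tightly embedded 2-dimensional polyhedral manifolds.
{\em Amer. J. Math.} 87 (1965), 462--472.

\bibitem{BK}
U.~Brehm and W.~K\"uhnel.
15-vertex triangulations of an 8-manifold.
{\em Math. Ann.} 294 (1992), 167--193.

\bibitem{CL}
S.-S. Chern and R.~K. Lashof.
On the total curvature of immersed manifolds.
{\em Amer. J. Math.} 79 (1957), 306--318.

\bibitem{DS}
B.~Datta and N.~Singh.
An infinite family of tight triangulations of manifolds.
{\em J. Combin. Theory Ser. A} 120 (2013), 2148--2163.

\bibitem{FF}
P.~Frankl and Z.~F\"uredi.
An exact result for 3-graphs.
{\em Discrete Math.} 50 (1984), 323--328.

\bibitem{Gorodkov}
D.~Gorodkov.
A 15-vertex triangulation of the quaternionic projective plane.
{\em Discrete Comput. Geom.} 62 (2019), 348--373.

\bibitem{Kuehnel}
W.~K\"uhnel.
{\em Tight Polyhedral Submanifolds and Tight Triangulations}.
Lecture Notes in Mathematics 1612, Springer, 1995.

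\bibitem{KB}
W.~K\"uhnel and T.~F. Banchoff.
The 9-vertex complex projective plane.
{\em Math. Intelligencer} 5 (1983), no.~3, 11--22.

\bibitem{KL}
W.~K\"uhnel and F.~H. Lutz.
A census of tight triangulations.
{\em Period. Math. Hungar.} 39 (1999), 161--183.

\bibitem{Kuiper}
N.~H. Kuiper.
Immersions with minimal total absolute curvature.
In {\em Colloque de G\'eom\'etrie Diff\'erentielle Globale (Bruxelles, 1958)},
1959, 75--88.

\bibitem{Murai}
S.~Murai.
Tight combinatorial manifolds and graded Betti numbers.
{\em Collect. Math.} 66 (2015), 367--386.

\bibitem{Tai}
S.-S. Tai.
Minimum imbeddings of compact symmetric spaces of rank one.
{\em J. Differential Geom.} 2 (1968), 55--66.

\end{thebibliography}
}

\end{document}
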